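\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Sparsity of $p$-divisible unramified liftings at every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the points of a subvariety of an abelian scheme which lift to $p$-divisible points modulo $p^2$ are not Zariski dense, unless the subvariety is a translate of an abelian subscheme modulo $p^2$. This holds for every prime $p$, as soon as the special fibre is integral and either has reduced stabilizer or is regular in codimension one. It can fail when neither condition holds. We also prove finiteness modulo $p^{n+1}$ away from translates of abelian subvarieties, for an explicit $n$ independent of $p$, and we bound the number of irreducible components of all critical schemes.
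\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Manin--Mumford conjecture, proved by Raynaud \cite{courbes,sous}, states that the torsion points on a subvariety of an abelian variety in characteristic zero lie on finitely many translates of abelian subvarieties contained in it. For torsion of order prime to $p$, his proof rests on congruences modulo powers of $p$. These congruences are the subject of this paper.

Let $k$ be an algebraically closed field of characteristic $p$, and put $R=W(k)$ and $R_n=R/p^{n+1}$. Let $A$ be an abelian scheme of relative dimension $g$ over $R$ and $X\subseteq A$ a closed subscheme, with reductions $A_n$, $X_n$ over $R_n$. The image of
\[
p^nA(R_n)\cap X(R_n)\longrightarrow X_0(k)
\]
is the set of $k$-points of a closed subset $\Exc^n(X)$ of $X_0$. For smooth curves of genus at least two, the finiteness of $\Exc^1(X)$ is the key local result of \cite{courbes}. In higher dimension, Scarponi \cite[Thm.~1.1]{scarponi} proved that $\Exc^1(X)\ne X_0$ when $X$ is smooth and comes from a number field, its fibres have trivial stabilizer, and
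\[
p>(\dim X_0)^2\deg(\Omega_{X_0}).
\]
We show that no condition on $p$ is needed, and that either one of his two geometric hypotheses is enough, in a weakened form.

\begin{theo}[Sparsity at every prime]\label{A}
Let $p$ be any prime. Suppose that $X_0$ is integral and that at least one of the following holds:
\begin{itemize}
\item[(a)] the stabilizer of $X_0$ is reduced (for instance, trivial);
\item[(b)] $X_0$ is regular in codimension one (for instance, smooth).
\end{itemize}
Then the image of $pA(R_1)\cap X(R_1)\to X_0(k)$ is Zariski dense if and only if $X_1$ is the translate of an abelian subscheme of $A_1$ by a point of $pA(R_1)$.
\end{theo}

The theorem is sharp in two ways. If both (a) and (b) are dropped, it is false for every $p$ (Example \ref{counter}). Moreover ``not dense'' cannot be strengthened to any larger codimension: for an ample divisor, $\Exc^1(X)$ has codimension at most one in $X_0$ (Remark \ref{divisor}).

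To recover the finiteness that Raynaud obtained for curves, one must therefore increase $n$. Sparsity for large $n$ is due to Raynaud when the generic fibre contains no translate of a nonzero abelian subvariety (\cite[Prop.~II.1.1]{around}; see also \cite{sous}), and to R\"ossler when torsion is not dense in the generic fibre \cite[Thm.~4.1]{rossler}. There the level $n$ is unspecified and may depend on $X$ and $p$. For smooth $X$ with ample cotangent bundle and large $p$, finiteness at level one is treated by Miller and Morrow \cite{mm}. Our second result applies to every $X$ and every $p$, at an explicit level. Write $\Sp(X_0)$ for the union of the translates of nonzero abelian subvarieties contained in $X_0$.

\begin{theo}[Finiteness at an explicit level]\label{B}
Let $p$ be any prime and let $X$ be the zero scheme of a family of sections of an ample line bundle $L$ on $A$. If
\[
n\ \ge\ n_0:=128\,g^5\,9^g\,(L^g)^2,
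\]
then every irreducible component of $\Exc^n(X)$ of positive dimension lies in $\Sp(X_0)$. In particular, $\Exc^n(X)$ is finite if $\Sp(X_0)=\emptyset$. If $X_0$ is smooth with ample cotangent bundle, then $\Exc^n(X)$ is already finite for $n\ge128g^3$.
\end{theo}

We do not claim that $n_0$ is optimal, but Example \ref{counter} shows that it cannot be replaced by a function of $g$ alone. Over a number field we can also control what happens inside $\Sp(X_0)$. The level is then no longer explicit, but it is the same for all primes.

\begin{theo}\label{C}
Let $K$ be a number field, $U\subseteq\Spec\mathcal O_K$ a nonempty open subscheme containing no ramified prime, $\mathcal A/U$ an abelian scheme and $\mathcal X\subseteq\mathcal A$ a closed subscheme. There is an integer $n$ with the following property. For every closed point $\mathfrak p\in U$, with $R=W(\overline{k(\mathfrak p)})$ and $X=\mathcal X_R$, the set $\Exc^n(X)$ is covered by finitely many translates of abelian subvarieties contained in $X_0$.
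\end{theo}

The proof in \cite{scarponi} uses slopes of vector bundles, which is where the bound on $p$ comes from. Our proof of Theorem \ref{A} takes place at the generic point. We show that density forces the field of definition of the generic tangent space of $X_0$ to be perfect, so that the Gauss map is constant. For Theorems \ref{B} and \ref{C} we use infinitely $p$-divisible liftings, an idea going back to \cite{sous}. The new ingredient is a multiplicity estimate, uniform in $p$: a function which is $p$-adically small at such a lifting of a generic point has many small derivatives in a constant direction.

In the last section we use Buium's B\'ezout argument \cite{buium} to show that the $n$-th critical scheme has at most $p^{3gn}(L^g)$ irreducible components. A bound for $n=1$ and smooth complete intersections is given in \cite[Thm.~1.2]{scarponi}.

Let us finally point out a consequence for torsion. Torsion points of order prime to $p$ are defined over $R$, are infinitely $p$-divisible, and have distinct reductions. So, in the setting of Theorem \ref{B}, at most
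\[
p^{3gn_0}(L^g)
\]
of them lie on $X$ and reduce outside $\Sp(X_0)$. Smaller bounds of this type are given in \cite{buium,mm} under their stronger hypotheses. Bounds for torsion by other methods are found in \cite{hrushovski,ggk}, and applications of arithmetic jets to unlikely intersections in \cite{ds}.

\section{Notations}

We keep $k$, $R$, $A$, $g\ge1$ and $X$ as in the Introduction; $X$ need not be flat or reduced. We also use the following conventions.
\begin{itemize}
\item $W_n$ denotes Witt vectors of length $n+1$, $\sigma$ the Witt vector Frobenius, and $\ord$ the valuation with $\ord p=1$.
\item $z=(z_1,\dots,z_g)$ are local coordinates along the zero section. They identify $\Lie A$ with $R^g$. The invariant vector field with value $v$ at the origin is $\partial_v$.
\item For a vector $w$, we put $w^{(p)}=(w_1^p,\dots,w_g^p)$. For a subspace $T$, we let $T^{(p)}$ be the span of the $w^{(p)}$ with $w\in T$.
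\item A \emph{coset} is a translate of an abelian subvariety.
\item For closed subschemes $Y,P$ of an abelian variety, $(Y:P)$ is the closed subscheme representing $\{a\mid a+P\subseteq Y\}$. The stabilizer is the group scheme $\Stab(Y)=(Y:Y)$. Its Lie algebra consists of the $v$ such that $\partial_v$ preserves the ideal of $Y$.
\item When an integral closed subscheme $Y\subseteq A_0$ is given, $\kappa$ is its function field, $k'$ an algebraic closure of $\kappa$, and $y\in Y(\kappa)$ the generic point.
\end{itemize}

\section{The Greenberg transform and its tangent space}

The Greenberg transform $\Gr_n(X)$ is the $k$-scheme whose points in a $k$-algebra $S$ are $X(W_n(S))$; see \cite{greenberg} and \cite[\S3]{scarponi}. It is a closed subscheme of the smooth group $\Gr_n(A)$. The kernel of $\Gr_n(A)\to A_0$ is killed by $p^n$. Hence there is a homomorphism
\[
\theta_n:A_0\to\Gr_n(A),\qquad a\mapsto p^n\tilde a,
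\]
where $\tilde a$ is any lifting of $a$. The $n$-th critical scheme is the proper scheme $\Crit^n(X)=\theta_n(A_0)\cap\Gr_n(X)$, and $\Exc^n(X)$ is its image in $X_0$. For every algebraically closed field $k'\supseteq k$ we have
\[
\Crit^n(X)(k')=p^nA(W_n(k'))\cap X(W_n(k')).
\]
The sets $\Exc^n(X)$ decrease with $n$.

Put $G=\Gr_1(A)$, $V=\ker(G\to A_0)$ and $B=\theta_1(A_0)$. Then $B$ is an abelian variety of dimension $g$. Let
\[
\psi:G\to G/B
\]
be the quotient map. It is an analogue modulo $p$ of Buium's differential characters \cite{characters}.

We describe points of $G$ by the Witt components $(a,a')$ of their coordinates $z$. The Witt vectors $(0,*)$ form an ideal of square zero in $W_1(S)$. If $\eps^2=0$, so do the Witt vectors $(\eps*,\eps*)$. In both ideals addition is componentwise, and multiplication by $(c_0,c_1)$ multiplies the two components by $c_0$ and $c_0^p$. Thus $V$ is the vector group of points $(0,a')$, and
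\[
\Lie G=k^g\oplus k^g,\qquad \Lie V=0\oplus k^g,
\]
where $(a,a')\in\Lie G$ stands for the point $z=(\eps a,\eps a')$.

\begin{lemma}\label{tangent}
Let $k'\supseteq k$ be algebraically closed. Let $X'\subseteq A_{W_1(k')}$ be a closed subscheme containing the zero section, and let $T$ be the tangent space of its special fibre at $0$. Then $\Gr_1(X')\cap V_{k'}$ is the vector group $T^{(p)}$, and the tangent space of $\Gr_1(X')$ at $0$ is $T\oplus T^{(p)}$.
\end{lemma}

\begin{proof}
An equation of $X'$ has no constant term. On the two ideals of square zero above, only its linear part $\sum c_iz_i$ contributes. This sends $(a,a')$ to $(\sum\bar c_ia_i,\sum\bar c_i^{\,p}a'_i)$, where $\bar c_i$ is the reduction of $c_i$.
\end{proof}

\begin{lemma}\label{iota}
The $k$-linear map $\iota:k^g\to\Lie(G/B)$, $a\mapsto d\psi(a,0)$, is injective.
\end{lemma}

\begin{proof}
Multiplication by $p$ on $A_0$ has zero differential. Hence
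\[
[p](z)=p\,u(z)+u'(z_1^p,\dots,z_g^p),
\]
where $u,u'\in R[[z]]^g$ have no constant term and $u$ has linear part $z$. Let $C$ be the linear part of $u'$ modulo $p$. For $w\in k^g$, apply $[p]$ to the point $z=(tw,0)$ of $G(k[t]/t^{p+1})$. Since $p\cdot(c_0,c_1)=(0,c_0^p)$, the result is $(t^pCw^{(p)},t^pw^{(p)})$. This point of $B$ is defined over the subring of dual numbers generated by $t^p$. Therefore $(Cw^{(p)},w^{(p)})\in\Lie B$.

As $\dim\Lie B=g$, we get $\ker d\psi=\Lie B=\{(Cw,w)\mid w\in k^g\}$. This space meets $k^g\oplus0$ trivially.
\end{proof}

\section{Sparsity modulo $p^2$}

The main step towards Theorem \ref{A} needs neither (a) nor (b).

\begin{prop}\label{gauss}
Let $Y$ be an irreducible component of $X_0$, with its reduced structure, along which $X_0$ is generically reduced. Suppose that $Y\subseteq\Exc^1(X)$. Then:
\begin{itemize}
\item[(i)] $X_1$ is smooth over $R_1$ at each point of $Y$ where $X_0$ is smooth;
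\item[(ii)] the generic tangent space $T\subseteq\kappa^g$ of $Y$ equals $\Lie\Stab(Y)\otimes_k\kappa$.
\end{itemize}
\end{prop}

\begin{proof}
Choose $b\in B(k')\cap\Gr_1(X)(k')$ above the generic point $y$.

(i) Near such a point, lift a minimal system of equations of $X_0$ to the ideal of $X_1$. These liftings define a smooth affine $R_1$-scheme $X'$, locally containing $X_1$, whose special fibre $X_0'$ is open in $Y$. The ideal of $X_1$ in $X'$ is $pJ$ for an ideal $J$ of $\mathcal O_{X'_0}$. Evaluation at $b$ shows that $J$ vanishes at $y$. Hence $J=0$.

(ii) Let $\kappa_0\subseteq\kappa$ be the smallest field of definition of $T$ containing $k$. It is generated over $k$ by the entries of the reduced echelon basis of $T$. The vector subgroup $T^{(p)}$ of $V_\kappa$ is defined over $\kappa_0^p$. Its image
\[
H:=\psi(T^{(p)})
\]
is therefore a smooth algebraic group over $\kappa_0^p$, of dimension at most $\dim T$.

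By (i), $y$ lifts to a point $s\in\Gr_1(X)(\kappa)$. Lemma \ref{tangent}, applied to $X_1-s$, gives $b-s\in T^{(p)}\otimes k'$. Since $\psi(b)=0$, it follows that $\psi(s)\in H(\kappa)$.

Let $\partial$ be a $k$-derivation of $\kappa$. The ring homomorphism $\kappa\to\kappa[\eps]/\eps^2$, $c\mapsto c+\eps\,\partial c$, is $\kappa_0^p$-linear. So it transforms $s$ into a tangent vector $s_\partial$ of $\Gr_1(X)$ at $s$ such that $\psi(s_\partial)$ still lies in $H$. By Lemma \ref{tangent},
\[
s_\partial-s=(a,a')\in T\oplus T^{(p)},\qquad\text{and}\qquad d\psi(a,a')\in\Lie H\otimes\kappa .
\]
Here $a$ is the tangent vector to $Y$ defined by $\partial$, so every $a\in T$ occurs. Also $d\psi(0,a')\in\Lie H\otimes\kappa$ by the definition of $H$. Subtracting, we obtain $\iota(T)\subseteq\Lie H\otimes\kappa$. By Lemma \ref{iota} and $\dim H\le\dim T$,
\[
T=\iota^{-1}(\Lie H\otimes\kappa).
\]
Thus $T$ is defined over $\kappa_0^p$, and so $\kappa_0=\kappa_0^p$. As $\kappa_0$ is finitely generated over $k$, this forces $\kappa_0=k$.

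Write $T=\mathfrak t\otimes_k\kappa$. For $v\in\mathfrak t$ and $f$ in the ideal of $Y$, the function $\partial_vf$ vanishes at $y$, hence on $Y$. So $\mathfrak t\subseteq\Lie\Stab(Y)$. The opposite inclusion is clear.
\end{proof}

In characteristic $p$, a subvariety with constant Gauss map need not be a coset. The next lemma says that the exceptions are singular in codimension one. The use of the difference map in its proof is classical; compare \cite{debarre}.

\begin{lemma}\label{R1}
Let $Y\subseteq A_0$ be integral of dimension $d$ and regular in codimension one. If $\mathfrak t=\Lie\Stab(Y)$ has dimension $d$, then $Y$ is a coset.
\end{lemma}

\begin{proof}
We may assume that $dz_1,\dots,dz_d$ restrict to a basis of $\mathfrak t^\vee$. Let $Y'\to Y$ be the normalization. For $v\in\mathfrak t$, the field $\partial_v$ is regular on $Y'$ in codimension one, hence everywhere.

Let $(\mathcal O,\mathfrak m)$ be the local ring of $Y'$ at a closed point above $a\in Y(k)$. Put $u_i=z_i(\,\cdot-a)\in\mathfrak m$ for $i\le d$. For a basis $(v_j)$ of $\mathfrak t$, the matrix $(\partial_{v_j}u_i)$ is invertible over $\mathcal O$. Hence the $u_i$ form a $p$-basis of $\kappa$, and the derivations $\partial/\partial u_i$ preserve $\mathcal O$. Write $f\in\mathcal O$ as $\sum f_\beta^pu^\beta$, with $f_\beta\in\kappa$ and $0\le\beta_i<p$. Applying $(\partial/\partial u)^\beta$, we see by descending induction on $\beta$ that $f_\beta^p\in\mathcal O$. By normality $f_\beta\in\mathcal O$. It follows that $\mathfrak m=(u_1,\dots,u_d)+\mathfrak m^2$. So $Y'$ is smooth, with the $u_i$ as local parameters.

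Let $\delta:Y'\times Y'\to A_0$ be the difference map. By what precedes, the functions $z_1\circ\delta,\dots,z_d\circ\delta$ define the diagonal in a neighbourhood of the diagonal. Let $Y'\times Y'\to S\to A_0$ be the Stein factorization. The diagonal is a connected component of $\delta^{-1}(0)$, so it is the fibre over a point $s\in S$. By properness, $s$ is an isolated common zero of $z_1,\dots,z_d$ on the integral variety $S$. Therefore $\dim(Y-Y)=\dim S\le d$.

For $a\in Y(k)$ we conclude that $Y-Y=Y-a$. Thus $Y-a$ is stable under subtraction, and is an abelian subvariety.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose that the image is dense, so that $\Exc^1(X)=X_0$. By Proposition \ref{gauss}, $\dim\Lie\Stab(X_0)=\dim X_0$. In case (a) this gives $\dim\Stab(X_0)=\dim X_0$, so $X_0$ is a coset. In case (b), $X_0$ is a coset by Lemma \ref{R1}.

By Proposition \ref{gauss}(i), $X_1$ is then smooth over $R_1$. Take $b\in pA(R_1)\cap X(R_1)$. The scheme $X_1-b$ is smooth and projective, contains the zero section, and has an abelian variety as special fibre. It is therefore an abelian subscheme of $A_1$ \cite[Thm.~6.14, Cor.~6.4]{git}.

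Conversely, let $X_1=b+A'$, with $A'$ an abelian subscheme and $b\in pA(R_1)$. Then $b+pA'(R_1)$ maps onto $X_0(k)$.
\end{proof}

\begin{exam}\label{counter}
For every $p$ and every $n\ge1$ there is a flat curve $X$ in an abelian surface over $R$ such that $X_0$ is integral of geometric genus at least two and $\Exc^n(X)=X_0$.

Let $E/R$ be an elliptic curve with supersingular reduction, and let $A=E\times E$. Lift a smooth hyperplane section of $A_0$ to a smooth curve $C\subseteq A$ over $R$. Its genus is at least two. One of the two projections of $C_0$ is separable, say the first. Let $X$ be the scheme-theoretic image of $C$ under $\pi=(1,[p^n])$; it is a relative Cartier divisor. The map $C_0\to\pi(C_0)$ is separable and bijective, hence birational. From $\pi_*[C_0]=\deg(C/X)[X_0]$ we see that $X_0$ is the integral curve $\pi(C_0)$.

Let $(a,a')\in C_0(k)$ be a point where the first projection is \'etale. Lift $a$ to $\tilde a\in p^nE(R)$, and then $(a,a')$ to $(\tilde a,\tilde a')\in C(R)$. The point $(\tilde a,p^n\tilde a')$ lies in $p^nA(R)\cap X(R)$. Such points have dense reduction in $X_0$.
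\end{exam}

\section{A multiplicity estimate for infinitely $p$-divisible liftings}

Throughout this section, $Y\subseteq A_0$ is integral of positive dimension, and $R'=W(k')$. A \emph{divisible lifting} of the generic point $y$ is a point $x\in A(R')$ above $y$ for which there are $x_j\in A(R')$ with $x_0=x$ and $px_{j+1}=x_j$.

\begin{lemma}\label{lift}
If $Y\subseteq\Exc^n(X)$, then $y$ has a divisible lifting which lies on $X$ modulo $p^{n+1}$.
\end{lemma}

\begin{proof}
Choose $y_j\in A_0(k')$ with $y_0=y$, $py_{j+1}=y_j$ and $\theta_n(y_n)\in\Gr_n(X)(k')$. Lift them arbitrarily to $\tilde y_j\in A(R')$ and put $x_j=\lim_ip^i\tilde y_{i+j}$. The limits exist because $p^i$ kills the kernel of $A(W_i(k'))\to A(k')$. For the same reason, $x_0$ reduces to $\theta_n(y_n)$.
\end{proof}

Put $h=2g$, $O=R[\varpi]$ and $O'=R'[\varpi]$, where $\varpi^{h!}=p$ and $\sigma\varpi=\varpi$. Rational powers of $p$ will mean the corresponding powers of $\varpi$. A vector of $O^g$ is \emph{primitive} if it is nonzero modulo $\varpi$. Our aim is the following result.

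\begin{theo}\label{mult}
Let $x$ be a divisible lifting of $y$. There is a primitive vector $v\in O^g$ such that, for every $f\in\mathcal O_{A,y}$ and every integer $\mu\ge1$,
\[
\ord f(x)>128g^3\mu^2\quad\Longrightarrow\quad\ord(\partial_v^jf)(x)>\mu\ \text{ for }\ 0\le j\le\mu .
\]
\end{theo}

It is essential that $v$ is defined over $O$, and not merely over $O'$. We will find it in the Taylor expansion of $x$ along $Y$, which we now construct.

Let $\Lambda$ be the ring of series $\sum c_\nu\eps^\nu$, with $\nu\in\mathbb Z[1/p]\cap[0,1]$ and $c_\nu\in R'$, having only finitely many nonzero terms modulo each power of $p$. We multiply with the rule $\eps^\nu=0$ for $\nu>1$. The ring $\Lambda$ is local, $p$-adically complete and without $p$-torsion. It has the lifting of Frobenius $\varphi(\sum c_\nu\eps^\nu)=\sum\sigma(c_\nu)\eps^{p\nu}$.

Let $\Lambda^+$ be the ideal of series with $c_0=0$. For every $N$, each element of $\Lambda^+$ is the sum of a nilpotent element and a multiple of $p^N$. So the valuations of the monomials in finitely many elements of $\Lambda^+$ grow faster than any linear function of the degree. Power series over $R'[1/p]$ with positive radius of convergence can therefore be evaluated on $\Lambda^+$, compatibly with composition.

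Choose a separating transcendence basis $t_1,\dots,t_d$ of $\kappa/k$. By Hensel's lemma, the substitution $t_1\mapsto t_1+\eps$ extends to an embedding $\kappa^{\rm sep}\to k'[[\eps]]$ lifting the inclusion in $k'$. Extracting $p$-power roots and truncating, we get a $k$-algebra homomorphism $k'\to\Lambda/p$. Since $k'$ is perfect, it lifts uniquely to a ring homomorphism
\[
\tau:R'\to\Lambda .
\]
By uniqueness, $\tau$ is $R$-linear and $\tau(c)$ has constant term $c$. We extend $\tau$ linearly to $O'[1/p]$. Then
\begin{equation}\label{tau}
\text{every coefficient of $\tau(c)$ has valuation at least $\ord c$.}
\end{equation}

The points $\xi_j=\tau(x_j)-x_j$ of $A(\Lambda)$ have coordinates in $\Lambda^+$. Let $\log$ be the logarithm of the formal group of $A$, and write
\[
\log\xi_0=\sum_{0<\nu\le1}b_\nu\eps^\nu .
\]
Modulo $p$ we have $\xi_0=w\eps$, where $w=\partial y/\partial t_1\ne0$. Since $\eps\Lambda^+=0$, each monomial of degree $m\ge2$ in the coordinates of $\xi_0$ is divisible by $p^m$. The coefficients of degree $m$ of $\log$ lie in $m^{-1}R$, and $p$ divides $p^m/m$. Hence
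\begin{equation}\label{prim}
b_\nu\in R'^g\ \text{ for all }\nu,\qquad b_1\not\equiv0\pmod p .
\end{equation}

\begin{lemma}\label{moore}
Let $\lambda_1,\dots,\lambda_s\in\frac1{h!}\mathbb Z$ and $\zeta_1,\dots,\zeta_s\in O'$. Suppose that, for each $\lambda$, the residues of the $\zeta_a$ with $\lambda_a=\lambda$ are linearly independent over $\mathbb F_p$. Let $c_1,\dots,c_s\in O'[1/p]$. Then any $s$ consecutive integers include an $i$ such that
\[
\ord\Big(\sum_a\sigma^{-i}(\zeta_a)\,p^{i\lambda_a}c_a\Big)=\min_a(\ord c_a+i\lambda_a).
\]
\end{lemma}

\begin{proof}
We may assume that no $c_a$ is zero. Suppose that $e$ distinct values $\lambda$ occur, with multiplicities $s_\lambda$. The right side is a minimum of $e$ affine functions of $i$ with distinct slopes. Outside at most $e-1$ values of $i$, the minimum is attained by a single slope, and each slope is the unique minimizer on an interval. Since $(e-1)+\sum(s_\lambda-1)<s$, some $\lambda$ is the unique minimizer at $s_\lambda$ consecutive integers among those given.

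For these $i$ and for $\lambda_a=\lambda$, the square matrix $(\sigma^{-i}\zeta_a)$ is invertible over $O'$, because its reduction is a Moore matrix of $\mathbb F_p$-independent elements. So for one of these $i$, the sum of the terms of slope $\lambda$ has the stated valuation. All other terms have larger valuation.
\end{proof}

\begin{lemma}\label{dir}
There is a set $\mathcal V$ of pairs $(v,\lambda)$, with $v\in O[1/p]^g$ and $\lambda\in\frac1{h!}\mathbb Z\cap[\frac1h,1]$, such that for every integer $r\ge0$:
\begin{itemize}
\item[(i)] each $b_\nu$ with $\nu\le p^{-r}$ is an $O'$-linear combination of vectors $p^{r\lambda}v$ with $(v,\lambda)\in\mathcal V$;
\item[(ii)] for each $(v,\lambda)\in\mathcal V$ and each linear form $\omega$ on $O'[1/p]^g$, there is $\nu\le p^{-r}$ with
\[
\ord\omega(b_\nu)\le\ord\omega(v)+(r+h-1)\lambda .
\]
\end{itemize}
\end{lemma}

\begin{proof}
We use the description of the Dieudonn\'e module by quasi-logarithms (\cite[\S V]{katz}, \cite[Ch.~III]{fontaine}). Consider the series $\ell\in R[1/p][[z]]$ with $\ell(0)=0$ such that $d\ell$ and $\ell(z+_Az')-\ell(z)-\ell(z')$ have coefficients in $R$. Let $D$ be the module of these series modulo those with coefficients in $R$, and put $F\ell=\ell^\sigma(z_1^p,\dots,z_g^p)$. Then $D$ is free of rank equal to the height of the formal group of $A_0$, which is at most $h$. The slopes of $F$ lie in $(0,1]$, hence in $[1/h,1]$. The components of $\log$ define elements of $D$. By the Dieudonn\'e--Manin classification, $D\otimes_RO[1/p]$ has a basis $(e_a)$ with $Fe_a=p^{\lambda_a}e_a$. Write $\log=\sum_av_ae_a$ with $v_a\in O[1/p]^g$.

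For $\ell$ as above, $\ell(\xi_j)-p\,\ell(\xi_{j+1})\in\Lambda$. Therefore
\[
\rho(\ell)=\lim_jp^j\ell(\xi_j)=:\sum_\nu\rho_\nu(\ell)\eps^\nu
\]
defines an $R$-linear map $D\to\Lambda[1/p]$, and $\rho(\log)=\log\xi_0$. Since $d\ell$ and the numbers $p^m/m!$ are integral, Taylor's formula shows that the values of $\ell^\sigma$ at two points congruent modulo $p$ differ by an element of $\Lambda$. In particular $(F\ell)(\xi_j)-\varphi(\ell(\xi_j))\in\Lambda$. So $\rho\circ F=\varphi\circ\rho$, that is, $\rho_\nu(F\ell)=\sigma\rho_{\nu/p}(\ell)$ for $\nu\le1$.

Fix an exponent $\nu\in(1/p,1]$ and put $\zeta_a=\rho_\nu(e_a)$. We obtain
\begin{equation}\label{expsum}
b_{\nu/p^i}=\sum_a\sigma^{-i}(\zeta_a)\,p^{i\lambda_a}v_a\qquad(i\ge0).
\end{equation}
For each slope $\lambda$, intersect with $O'$ the $\mathbb Q_p(\varpi)$-span of the $\zeta_a$ with $\lambda_a=\lambda$. A $\mathbb Z_p[\varpi]$-basis of this lattice has $\mathbb F_p$-independent residues. Express the $\zeta_a$ in these bases. As $\sigma$ fixes $\mathbb Q_p(\varpi)$, this rewrites \eqref{expsum} in the same form, with at most $h$ terms, with new vectors $v_a\in O[1/p]^g$, and with new elements $\zeta_a\in O'$ as in Lemma \ref{moore}.

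Let $\mathcal V$ consist of all the new pairs $(v_a,\lambda_a)$, for all exponents $\nu\in(1/p,1]$. The positive exponents at most $p^{-r}$ are the $\nu/p^i$ with $i\ge r$, which gives (i). For (ii), apply Lemma \ref{moore} with $c_a=\omega(v_a)$ and $r\le i\le r+h-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mult}]
Take $r=0$ in Lemma \ref{dir} and use \eqref{prim}. Part (ii), applied to the coordinate forms, gives
\begin{equation}\label{integral}
p^{(h-1)\lambda}v'\in O^g\qquad\text{for all }(v',\lambda)\in\mathcal V .
\end{equation}
Part (i) gives a pair $(v_0,\lambda_0)\in\mathcal V$ with $v_0\notin\varpi O^g$. Let $v=\varpi^mv_0$, with $m\ge0$ chosen so that $v$ is primitive. We assume that $\ord(\partial_v^jf)(x)\le\mu$ for some $j\le\mu$, and we bound $\ord f(x)$.

For a finite, possibly empty, sequence $\alpha=((v_1,\lambda_1),\dots,(v_l,\lambda_l))$ in $\mathcal V$, put
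\begin{gather*}
\partial^\alpha=\partial_{v_1}\cdots\partial_{v_l},\qquad|\alpha|=\lambda_1+\dots+\lambda_l,\qquad s_\alpha=\ord(\partial^\alpha f)(x),\\
\Phi_r(\alpha)=s_\alpha+r|\alpha|-(h+1)l .
\end{gather*}
Let $q=4h^2$. By \eqref{integral} we have $s_\alpha\ge-(h-1)|\alpha|$, and also $l\le h|\alpha|$. So for integers $r\ge q$,
\[
\Phi_r(\alpha)\ge(q-h^2-2h+1)|\alpha|\ge\tfrac q2|\alpha| .
\]
The values of $\Phi_r$ lie in $\frac1{h!}\mathbb Z\cup\{\infty\}$, so $\Phi_r$ has a minimum $M(r)$. Taking $j$ copies of $(v_0,\lambda_0)$ shows that $M(r)$ is finite and that $M(q)\le\mu+j(q-1)$. Therefore
\begin{equation}\label{start}
M(q)\le q\mu,\qquad\text{and}\qquad|\alpha|\le2\mu\ \text{ if $\alpha$ minimizes $\Phi_q$.}
\end{equation}

\emph{Step 1: removing one derivative.} Let $r\ge q$ and suppose that a nonempty $\alpha$ minimizes $\Phi_r$. Let $(v',\lambda)$ be its last entry and $\beta$ the remaining sequence. We claim that
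\begin{equation}\label{remove}
\Phi_r(\beta)\le M(r)+2h .
\end{equation}
Put $P=\partial^\beta f$, and let $P_m$ be the $m$-linear form $(w_1,\dots,w_m)\mapsto(\partial_{w_1}\cdots\partial_{w_m}P)(x)$. The function $P$ is defined over $O[1/p]$, which $\tau$ fixes. Hence Taylor's formula gives
\begin{equation}\label{taylor}
\tau(P(x))=P(x+\xi_0)=P(x)+\sum_{m\ge1}\frac1{m!}P_m(\log\xi_0,\dots,\log\xi_0).
\end{equation}
By Lemma \ref{dir}(ii), there is $\nu\le p^{-r}$ with
\[
\ord P_1(b_\nu)\le s_\alpha+r\lambda+h-1 .
\]
Consider the coefficient of $\eps^\nu$ in the term of index $m\ge2$ of \eqref{taylor}. It involves only vectors $b_{\nu'}$ with $\nu'\le p^{-r}$. For any sequence $\gamma$ of length $m$, the inequality $\Phi_r(\beta\gamma)\ge\Phi_r(\alpha)$ reads
\[
s_{\beta\gamma}+r|\gamma|\ge s_\alpha+r\lambda+(h+1)(m-1).
\]
By Lemma \ref{dir}(i) and $\ord(m!)\le m-1$, that coefficient has valuation at least $s_\alpha+r\lambda+h(m-1)$. So the terms with $m\ge2$ cannot cancel $P_1(b_\nu)$. From \eqref{tau} we get
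\[
s_\beta=\ord P(x)\le s_\alpha+r\lambda+h-1,
\]
which is \eqref{remove}.

\emph{Step 2: changing the scale.} In the same situation, $q\lambda\ge4h$ and $q/(2h)=2h$. Hence \eqref{remove} gives
\begin{equation}\label{step}
M(r+q)\le\Phi_r(\beta)+q(|\alpha|-\lambda)\le M(r)+q\Big(|\alpha|-\frac1{2h}\Big).
\end{equation}
If $\alpha'$ minimizes $\Phi_{r+q}$, then $M(r+q)=\Phi_r(\alpha')+q|\alpha'|\ge M(r)+q|\alpha'|$. Therefore $|\alpha'|\le|\alpha|-\frac1{2h}$.

\emph{Step 3: conclusion.} For $i\ge1$, let $\alpha_i$ minimize $\Phi_{iq}$. By \eqref{start} and Step 2, there is a first index $I\le4h\mu+1$ such that $\alpha_I$ is empty, and $|\alpha_i|\le2\mu-\frac{i-1}{2h}$ for $i\le I$. Adding the inequalities \eqref{step}, we find
\[
\ord f(x)=M(Iq)\le q\mu+q\sum_{i=1}^{4h\mu}\Big(2\mu-\frac i{2h}\Big)=4hq\mu^2=128g^3\mu^2 .\qedhere
\]
\end{proof}

\section{Finiteness at higher level}

We turn Theorem \ref{mult} into a geometric statement by a zero estimate in the style of \cite{philippon}. We prove the version we need, which holds in any characteristic.

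\begin{prop}\label{zero}
Let $A_0$ be an abelian variety of dimension $g$ over any algebraically closed field, and let $X_0$ be the zero scheme of a family of sections of an ample line bundle $L$. Put $\Delta=3^g(L^g)$. For $j\ge0$, let $H_j$ be a subscheme of length $j+1$ supported at $0$, and suppose that addition maps $H_i\times H_j$ into $H_{i+j}$. If $a$ is a closed point with $a+H_{g\Delta}\subseteq X_0$, then $a\in\Sp(X_0)$.
\end{prop}

\begin{proof}
First let $P$ be a finite subscheme supported at a point $c$. We claim that $(X_0:P)$ is cut out by sections of $L^3$. Let $m:A_0\times P\to A_0$ be addition. Then $(X_0:P)$ is the zero scheme of a family of sections of the vector bundle $\mathcal E=\mathrm{pr}_{1*}m^*L$, which is an iterated extension of copies of $t_c^*L$. The bundle $L^3\otimes t_c^*L^{-1}$ is a translate of $L^2$, so it is globally generated and has no $H^1$ \cite[\S\S6, 8, 16]{mumford}. Hence $\mathcal E^\vee\otimes L^3$ is globally generated, and the claim follows.

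We may assume that $X_0\ne A_0$. The schemes $X^{(j)}=(X_0:H_{j\Delta})$, for $0\le j\le g$, form a decreasing chain. They all contain $a$ and have dimension less than $g$. So for some $j<g$, the schemes $X^{(j)}$ and $X^{(j+1)}$ have the same dimension at $a$, and thus share an irreducible component $Z$ through $a$. Put
\[
S=\bigcap_c\,(X_0:c+H_{j\Delta}),
\]
where $c$ runs over the closed points of $Z$. This scheme is cut out by sections of the very ample bundle $L^3$. It contains $H_\Delta$, because $Z\subseteq X^{(j+1)}$.

If $0$ were isolated in $S$, it would be an isolated zero of $g$ general linear combinations of these sections. By the refined B\'ezout theorem \cite[\S12.3]{fulton}, the length of $S$ at $0$ would then be at most $\Delta$. But $H_\Delta$ has length $\Delta+1$.

So $S$ contains an irreducible curve $\Gamma$ through $0$. The irreducible set $\Gamma+Z$ lies in $X^{(j)}$ and contains $Z$, hence equals $Z$. Thus $\Stab(Z)$ has positive dimension, and $a\in Z\subseteq\Sp(X_0)$.
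\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\mu\ge1$ and $n\ge128g^3\mu^2$. Let $Y$ be a component of $\Exc^n(X)$ of positive dimension. Choose $x$ by Lemma \ref{lift} and $v$ by Theorem \ref{mult}. For every local equation $f$ of $X$ at $y$, we have
\begin{equation}\label{small}
\ord(\partial_v^jf)(x)>\mu\qquad(0\le j\le\mu).
\end{equation}

Since $p$ may be smaller than $\mu$, we cannot simply reduce $\exp(tv)$ modulo $\varpi$. Instead, consider
\[
\ev_j:O[[z]]\to O^{j+1},\qquad f\mapsto\big((\partial_v^if)(0)\big)_{0\le i\le j}.
\]
Its kernel is an ideal containing $(z)^{j+1}$, and defines a finite flat subscheme $\mathcal H_j$ of $A_O$. Choose a linear form $t$ in $z$ with $(\partial_vt)(0)=1$. By the Leibniz rule, $(\partial_v^it^m)(0)$ is divisible by $m!$, vanishes for $i<m$, and equals $m!$ for $i=m$. So the vectors $\ev_j(t^m)/m!$, for $0\le m\le j$, form a basis of $O^{j+1}$. Thus $\mathcal H_j$ has rank $j+1$, and the image of $\ev_j$ contains $j!\,O^{j+1}$. The same holds after extending scalars to $O'$.

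Differentiating $f(z+_Az')$ along $v$, $i$ times in $z$ and $j$ times in $z'$, gives $(\partial_v^{i+j}f)(0)$ at the origin. By flatness, addition therefore maps $\mathcal H_i\times\mathcal H_j$ into $\mathcal H_{i+j}$. So the special fibres $H_j\subseteq A_0$, which are defined over $k$, satisfy the hypotheses of Proposition \ref{zero}.

As $\ord(\mu!)\le\mu$, the inequalities \eqref{small} show that the series $f(x+z)$ belongs to $\ker(\ev_\mu)+\varpi O'[[z]]$. Hence $y\in(X_0:H_\mu)$, and so
\[
Y\subseteq(X_0:H_\mu).
\]
For $\mu=g\,3^g(L^g)$ we have $128g^3\mu^2=n_0$, and Proposition \ref{zero} gives $Y\subseteq\Sp(X_0)$.

Finally, let $X_0$ be smooth and take $\mu=1$. By \eqref{small}, the reduction of $v$ is a nowhere vanishing section of $T_{X_0}|_Y$. Then $\mathcal O_Y$ is a quotient of $\Omega_{X_0}|_Y$, which is impossible if $\Omega_{X_0}$ is ample.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
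We argue by induction on the relative dimension of $\mathcal A$, the case of dimension zero being trivial.

The set $\Sp(\mathcal X_{\bar K})$ is closed, and each of its irreducible components is stable under a nonzero abelian subvariety \cite{kawamata,abramovich}. Call these subvarieties $B_1,\dots,B_s$. Each is the closure of its $l$-power torsion for any prime $l$, so by good reduction it is defined over an extension of $K$ unramified above $U$. Such an extension does not change the rings $R$. We may thus assume that the $B_i$ are defined over $K$.

The quotient by $B_i$ extends to a faithfully flat homomorphism of abelian schemes $\pi_i:\mathcal A\to\mathcal A_i$. Let $\mathcal X_i\subseteq\mathcal A_i$ be the reduced closure of the image of $(\mathcal X_K:B_i)$. The scheme $\pi_i^{-1}(\mathcal X_i)$ is flat over $U$ and its generic fibre lies in $\mathcal X$, so it is contained in $\mathcal X$. Let $I_i$ be its ideal. By induction, there is a level $n'$ which works for all the $\mathcal X_i$.

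Choose an ample $L$ whose sections cut out $\mathcal X_K$, and put $\mu_0=g\,3^g(L^g)$. Over $U$, consider the scheme of pairs $(a,v)$, with $a$ a point of $\mathcal A$ and $v$ a line in $\Lie\mathcal A$. Let $\Sigma$ be the closed subscheme defined by $(\partial_v^jf)(a)=0$, for $0\le j\le\mu_0$ and all local equations $f$ of $\mathcal X$. Apply Proposition \ref{zero} over $\bar K$ to the infinitesimal neighbourhoods of $0$ in $\exp(tv)$. It shows that $\Sigma_{\bar K}$ projects into $\bigcup\pi_i^{-1}(\mathcal X_i)$. By the Nullstellensatz, there are integers $N,m\ge1$ such that the ideal of $\Sigma$ contains $N(I_1\cdots I_s)^m$.

Choose an integer $\mu\ge\max(\mu_0,\ \log_2N+msn')$ and put $n=128g^3\mu^2$. Let $\mathfrak p$ be any closed point of $U$, and let $Y$ be a component of $\Exc^n(X)$ of positive dimension. As in the previous proof, we get $x$ and $v$ satisfying \eqref{small}. Hence
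\[
\ord N+m\sum_i\ord I_i(x)>\mu ,
\]
and so $\ord I_i(x)>n'$ for some $i$. The point $\pi_i(x)$ is then divisible by $p^{n'}$ and lies on $\mathcal X_i$ modulo $p^{n'+1}$. Therefore $\pi_i(Y)\subseteq\Exc^{n'}(\mathcal X_{i,R})$. By induction, $\pi_i(Y)$ lies in a coset contained in the special fibre of $\mathcal X_{i,R}$. The inverse image of that coset is a finite union of cosets in $X_0$, and one of them contains $Y$.
\end{proof}

\section{The number of irreducible components of the critical schemes}

\begin{theo}\label{count}
Let $X$ be the zero scheme of a family of sections of an ample line bundle $L$ on $A$. For every $p$ and every $n\ge0$, both $\Crit^n(X)$ and $\Exc^n(X)$ have at most $p^{3gn}(L^g)$ irreducible components.
\end{theo}

\begin{proof}
Both are images of $\theta_n^{-1}(\Gr_n(X))\subseteq A_0$, so it suffices to treat this closed set. Let $f$ be one of the given sections. In a local trivialization of $L$, its value at $\theta_n(a)$ is a Witt vector $(f_0(a),\dots,f_n(a))$ whose components are regular functions of $a$. Let $Z_j$ be the reduced locus where $f_0,\dots,f_{j-1}$ vanish for all $f$. Then $Z_0=A_0$, and $Z_{n+1}$ is the set to be studied.

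On $Z_j$, multiplying $f$ by a unit with zeroth Witt component $u_0$ multiplies $f_j$ by $u_0^{p^j}$. Hence the functions $f_j^{p^{n-j}}$ glue to a section over $Z_j$ of the ample line bundle
\[
M=\big([p^n]^*L|_{A_0}\big)^{\otimes p^n},
\]
which is numerically equivalent to $L^{\otimes p^{3n}}|_{A_0}$. So $Z_{n+1}$ is obtained from $A_0$ by passing finitely many times to the reduced zero locus of a section of $M$. This operation does not increase the sum of the $M$-degrees of the irreducible components. The number of components is therefore at most $(M^g)=p^{3gn}(L^g)$.
\end{proof}

\begin{rema}\label{divisor}
If $X$ is the zero scheme of a single section of $L$, then $Z_{j+1}$ is cut out in $Z_j$ by a single section of $M$. For $n\le g-1$, the set $\Exc^n(X)=[p^n](Z_{n+1})$ is therefore nonempty of dimension at least $g-1-n$. So for an ample divisor satisfying the hypotheses of Theorem \ref{A}, with $g\ge2$, the set $\Exc^1(X)$ has codimension exactly one in $X_0$. For an ample divisor, finiteness never holds below level $g-1$.
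\end{rema}

\begin{thebibliography}{99}
\bibitem{abramovich} D. Abramovich, \emph{Subvarieties of semiabelian varieties}, Compositio Math. 90 (1994).
\bibitem{characters} A. Buium, \emph{Differential characters of abelian varieties over $p$-adic fields}, Invent. Math. 122 (1995).
\bibitem{buium} A. Buium, \emph{Geometry of $p$-jets}, Duke Math. J. 82 (1996).
\bibitem{debarre} O. Debarre, \emph{Fulton--Hansen and Barth--Lefschetz theorems for subvarieties of abelian varieties}, arXiv:alg-geom/9412004.
\bibitem{ds} N. Dogra and A. Saha, \emph{Arithmetic jet spaces and the unramified Zilber--Pink conjecture for subvarieties of abelian varieties}, arXiv:2610.17325.
\bibitem{fontaine} J.-M. Fontaine, \emph{Groupes $p$-divisibles sur les corps locaux}, Ast\'erisque 47--48 (1977).
\bibitem{fulton} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.
\bibitem{ggk} Z. Gao, T. Ge and L. K\"uhne, \emph{The uniform Mordell--Lang conjecture}, arXiv:2105.15085.
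\bibitem{greenberg} M. J. Greenberg, \emph{Schemata over local rings}, Ann. of Math. 73 (1961).
\bibitem{hrushovski} E. Hrushovski, \emph{The Manin--Mumford conjecture and the model theory of difference fields}, Ann. Pure Appl. Logic 112 (2001).
\bibitem{katz} N. M. Katz, \emph{Crystalline cohomology, Dieudonn\'e modules, and Jacobi sums}, in Automorphic forms, representation theory and arithmetic (Bombay, 1979), Springer, 1981.
\bibitem{kawamata} Y. Kawamata, \emph{On Bloch's conjecture}, Invent. Math. 57 (1980).
\bibitem{mm} L. E. Miller and J. S. Morrow, \emph{Higher dimensional geometry of $p$-jets}, arXiv:2510.00336.
\bibitem{mumford} D. Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.
\bibitem{git} D. Mumford, J. Fogarty and F. Kirwan, \emph{Geometric invariant theory}, 3rd ed., Springer, 1994.
\bibitem{philippon} P. Philippon, \emph{Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs}, Bull. Soc. Math. France 114 (1986).
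\bibitem{around} M. Raynaud, \emph{Around the Mordell conjecture for function fields and a conjecture of Serge Lang}, in Algebraic geometry (Tokyo/Kyoto, 1982), Lecture Notes in Math. 1016, Springer, 1983.
\bibitem{courbes} M. Raynaud, \emph{Courbes sur une vari\'et\'e ab\'elienne et points de torsion}, Invent. Math. 71 (1983).
\bibitem{sous} M. Raynaud, \emph{Sous-vari\'et\'es d'une vari\'et\'e ab\'elienne et points de torsion}, in Arithmetic and geometry I, Progr. Math. 35, Birkh\"auser, 1983.
\bibitem{rossler} D. R\"ossler, \emph{On the Manin--Mumford and Mordell--Lang conjectures in positive characteristic}, Algebra Number Theory 7 (2013).
\bibitem{scarponi} D. Scarponi, \emph{Sparsity of $p$-divisible unramified liftings for subvarieties of abelian varieties with trivial stabilizer}, Algebra Number Theory 12 (2018); arXiv:1602.08755.
\end{thebibliography}

\end{document}
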